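\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath,a4wide,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Rad}{\mathscr{R}}

\begin{document}
\title[Continuous and algebraic Hochschild cohomology]{Continuous and
  algebraic Hochschild cohomology coincide only for finite-dimensional
  Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
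\subjclass[2020]{Primary 46H40, 46M20; Secondary 16E40, 46H25, 46L10}

\begin{abstract}
Let $\A$ be an infinite-dimensional Banach algebra. We prove that there is a
dual Banach $\A$-bimodule for which the natural map from the continuous to the
purely algebraic Hochschild cohomology of~$\A$ fails to be surjective in degree
one or two. Hence the two theories coincide only for finite-dimensional
algebras. This settles, for all Banach algebras, a comparison problem that
Wodzicki (\emph{Invent.\ Math.}~1991) treated in the amenable case. When~$\A$ is
semisimple, the failure occurs in degree two, with coefficients in~$\A$ itself.
In particular, the Kadison--Ringrose conjecture becomes false for every
infinite-dimensional von Neumann algebra if unbounded cochains are allowed.
\end{abstract}
\maketitle

\section{Introduction and the main results}
\noindent
Let $\A$ be a complex Banach algebra, and let $X$ be a Banach $\A$-bimodule. An
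\emph{$n$-cochain} is an $n$-linear map from~$\A^n$ into~$X$. The cochains form
a complex under Hochschild's coboundary operators~$\delta^n$, which in degrees
one and two are given by
\begin{align}
(\delta^1S)(a,b) &= a\cdot Sb - S(ab) + (Sa)\cdot b,\label{delta1}\\
(\delta^2T)(a,b,c) &= a\cdot T(b,c) - T(ab,c) + T(a,bc) - T(a,b)\cdot c.\notag
\end{align}
The cohomology of this complex is the \emph{algebraic Hochschild cohomology}
$H^n(\A,X)$, while the subcomplex of bounded cochains yields the
\emph{continuous Hochschild cohomology} $\mathscr{H}^n(\A,X)$ of
Kamowitz~\cite{kamowitz} and Johnson~\cite{johnsonMem}. The inclusion of one
complex in the other induces the \emph{comparison maps}
\[ \iota^n_X\colon\ \mathscr{H}^n(\A,X)\to H^n(\A,X)\qquad (n\in\N). \]

Several well-known theorems of automatic continuity theory can be read as
statements about these maps:
\begin{enumerate}
\item $\iota^1_X$ is always injective, and it is surjective precisely when every
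  derivation from~$\A$ into~$X$ is bounded. This happens for every~$X$ if~$\A$
  is a $C^*$-algebra (Ringrose~\cite{ringrose}), or the algebra of bounded
  operators on a Banach space isomorphic to its square
  (Johnson~\cite{johnsonHom});
\item if $\iota^1_X$ is surjective for every~$X$, then $\iota^2_X$ is injective
  for every~$X$ (Dales and Villena~\cite{DV}).
\end{enumerate}
The \emph{cohomology comparison problem} asks how far such agreement extends.
The name is taken from Wodzicki's paper~\cite{wodzicki}, which deals with
amenable Banach algebras. We consider the problem in the following form, to
which we know of no earlier answer for Banach algebras in general:
\begin{center}
\emph{For which Banach algebras are all the comparison maps isomorphisms?}
\end{center}
Our main theorem says that only the obvious examples exist, and that the first
two degrees suffice to detect this. It is a theorem of \textsf{ZFC}, and it
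involves no restriction on the size of the algebra.

\begin{theorem}\label{mainthm}
The following conditions on a Banach algebra~$\A$ are equivalent:
\begin{enumerate}
\item\label{main1} $\A$ is finite-dimensional;
\item\label{main2} $\iota^n_X$ is an isomorphism for each $n\in\N$ and each
  Banach $\A$-bimodule~$X;$
\item\label{main3} $\iota^1_X$ and $\iota^2_X$ are surjective for each dual
  Banach $\A$-bimodule~$X$.
\end{enumerate}
\end{theorem}

Neither of the two degrees can be omitted from~\eqref{main3}; see
Remark~\ref{sharp}. For semisimple algebras, however, degree two is enough, and
so is a single bimodule. We write~$\mathfrak{c}$ for the cardinality of the
continuum.

\begin{theorem}\label{ssthm}
Let $\A$ be an infinite-dimensional, semisimple Banach algebra. Then the
cokernel of $\iota^2_{\A}\colon\mathscr{H}^2(\A,\A)\to H^2(\A,\A)$ has dimension
at least~$2^{\mathfrak{c}}$.
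\end{theorem}

This applies in particular to every infinite-dimensional von Neumann
algebra~$\mathscr{M}$. The Kadison--Ringrose conjecture, which goes back
to~\cite{KR} and whose proof has recently been announced in~\cite{openai},
asserts that $\mathscr{H}^n(\mathscr{M},\mathscr{M})=\{0\}$ for each $n\in\N$.
In degree one, boundedness is automatic. Theorem~\ref{ssthm} shows that in
degree two it is indispensable, already for~$\ell_\infty$
and~$\mathscr{B}(\ell_2)$.\smallskip

Our cocycles arise by applying a discontinuous derivation of the field~$\C$ to
the structure constants of~$\A$ with respect to a Hamel basis. Such cocycles are
familiar in deformation theory, where they represent the Kodaira--Spencer class
of a family of algebras (see, \emph{e.g.,} \cite{getzler}). Whether they are
coboundaries is a question about additive derivations. For semisimple algebras,
the fact that they are not can be read off from Johnson and Sinclair's
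description of additive derivations~\cite{JS}, and our proof of
Theorem~\ref{ssthm} adapts their gliding hump argument.

That argument needs a strictly decreasing chain of closures of principal
one-sided ideals, and we have no way of producing one in an arbitrary Banach
algebra. The main point in the proof of Theorem~\ref{mainthm} is to manage
without it. We use a sequence of derivations of~$\C$ which is eventually zero at
each complex number, and can therefore be multiplied by arbitrarily large
weights. Comparing the cocycles given by two different weights, the second
chosen in the light of the first, we obtain an a priori bound on the tail of the
gliding hump. With that bound, a single non-algebraic element can replace the
chain of ideals.

\section{Proof of Theorem~\ref{mainthm}}\label{section2}
\noindent
Scalars are complex unless we say otherwise, and module actions are contractive.
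We write $\A^\sim=\A\oplus\C1$ for the unitization of a Banach algebra~$\A$,
with the norm $\|a+s1\|=\|a\|+|s|$, and we compute spectra in~$\A^\sim$. An
element of~$\A$ is \emph{algebraic} if it is a root of a non-zero polynomial. We
use~\eqref{delta1} to define~$\delta^1S$ also when the map~$S$ is merely
additive.

\subsection*{Field derivations and connections}
A \emph{field derivation} is an additive map $d\colon\C\to\C$ such that
$d(st)=s\,d(t)+d(s)\,t$ for $s,t\in\C$. The next proposition collects the
standard facts that we need; see \cite[Chapter~VIII, \S5]{lang}.

\begin{proposition}\label{fieldfacts}
Let $T$ be a transcendence basis for~$\C$ over~$\Q$. Then:
\begin{enumerate}
\item\label{field1} each function $T\to\C$ extends uniquely to a field
  derivation;
\item\label{field2} a field derivation which vanishes on a subset~$F$ of~$\C$
  vanishes at each number that is algebraic over~$\Q(F)$.
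\end{enumerate}
\end{proposition}

Fix a transcendence basis~$T$ and a sequence $(t_n)_{n\in\N}$ of distinct
elements of it. After multiplying each~$t_n$ by a non-zero rational number, we
may suppose that $\sum_{n=1}^\infty|t_n|\le1$. Let~$d_n$ be the field derivation
such that
\begin{equation}\label{dn}
d_n(t_n)=1\qquad\text{and}\qquad d_n(t)=0\quad (t\in T\setminus\{t_n\}).
\end{equation}
Each $s\in\C$ is algebraic over~$\Q(F)$ for some finite subset~$F$ of~$T$, and
therefore
\begin{equation}\label{eventuallyzero}
\{n\in\N : d_n(s)\ne0\}\ \text{is finite}\qquad (s\in\C).
\end{equation}

\begin{definition}
Let $d$ be a field derivation, and let $X$ be an $\A$-bimodule which
contains~$\A$ as a sub-bimodule. A \emph{$d$-connection} is an additive map
$D\colon\A\to X$ such that
\[ D(sa)=s\,Da+d(s)\,a\qquad (s\in\C,\ a\in\A). \]
\end{definition}

The difference of two $d$-connections is linear, and adding a linear map to a
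$d$-connection gives another $d$-connection. To see that $d$-connections exist,
fix a Hamel basis~$\Xi$ for~$\A$, and define
\begin{equation}\label{nabla}
\nabla_d\colon\ \sum_{\xi\in\Xi}s_\xi\xi\mapsto\sum_{\xi\in\Xi}d(s_\xi)\,\xi,
\quad\A\to\A,
\end{equation}
where only finitely many of the scalars~$s_\xi$ are non-zero.

Coboundaries of discontinuous maps specified on a Hamel basis are used
in~\cite{KLS} to construct singular extensions. There the map is linear and its
coboundary is bounded, which produces an element of the kernel of~$\iota^2_X$.
Here the map is not linear, but its coboundary is nevertheless bilinear.

\begin{lemma}\label{cocycle}
Let $D\colon\A\to X$ be a $d$-connection. Then $\delta^1D$ is a $2$-cocycle.
\end{lemma}

\begin{proof}
The map $\delta^1D$ is additive in each variable. For $s\in\C$ and $a,b\in\A$,
we have
\[ (\delta^1D)(sa,b)= sa\cdot Db-\bigl(sD(ab)+d(s)ab\bigr)
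   +\bigl(sDa+d(s)a\bigr)\cdot b = s(\delta^1D)(a,b), \]
and the same cancellation occurs in the second variable, so $\delta^1D$ is
bilinear. The usual verification that $\delta^2\delta^1D=0$ uses only the
additivity of~$D$.
\end{proof}

\subsection*{Intertwining maps}
A linear map $S$ from~$\A$ into a Banach $\A$-bimodule is called
\emph{intertwining} when $\delta^1S$ is bounded. The following result is due to
Dales and Villena~\cite{DV}. We include the short proof because we need to stay
within the class of dual bimodules.

\begin{lemma}\label{DVlemma}
Suppose that every derivation from~$\A$ into a dual Banach $\A$-bimodule is
bounded. Then so is every intertwining map from~$\A$ into a dual Banach
$\A$-bimodule.
\end{lemma}

\begin{proof}
Let $X=(X_*)^*$ be a dual Banach $\A$-bimodule, let $S\colon\A\to X$ be an
intertwining map, and extend it linearly to~$\A^\sim$ by setting $S1=0$. The
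linear maps $U\colon\A^\sim\to X$ form an $\A$-bimodule under the actions
\[ (a\cdot U)(c)=a\cdot Uc\qquad\text{and}\qquad (U\cdot a)(c)=U(ac)\qquad
   (a\in\A,\ c\in\A^\sim), \]
and the bounded ones form the dual Banach $\A$-bimodule
$\mathscr{B}(\A^\sim,X)=(\A^\sim\widehat{\otimes}X_*)^*$. The map
$\Delta\colon a\mapsto S\cdot a-a\cdot S$ is a derivation. It takes its values
in $\mathscr{B}(\A^\sim,X)$ because
\[ (\Delta a)(b+s1)=(Sa)\cdot b-(\delta^1S)(a,b)+s\,Sa\qquad
   (a,b\in\A,\ s\in\C). \]
Hence $\Delta$ is bounded, and so is~$S$ because $Sa=(\Delta a)(1)$.
\end{proof}

We first dispose of the algebras which are too small to support a gliding hump.

\begin{lemma}\label{algebraiccase}
Let $\A$ be an infinite-dimensional Banach algebra in which each element is
algebraic. Then there is an unbounded intertwining map from~$\A$ into a
finite-dimensional Banach $\A$-bimodule.
\end{lemma}

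\begin{proof}
Let $\Rad$ be the Jacobson radical of~$\A$. Kaplansky
\cite[Lemma~7]{kaplansky} showed that a semisimple Banach algebra whose elements
all have finite spectrum is finite-dimensional, so $\Rad$ has finite codimension
in~$\A$. Each element of~$\Rad$ is algebraic and quasinilpotent, and thus
nilpotent. By Grabiner's theorem~\cite{grabiner} that nil Banach algebras are
nilpotent, we have $\Rad^m=\{0\}$ for some $m\in\N$, where $\Rad^m$ denotes the
linear span of the $m$-fold products.

We claim that $\overline{\Rad^2}$ has infinite codimension in~$\Rad$. Otherwise
$\Rad=F+\overline{\Rad^2}$ for some finite-dimensional subspace~$F$ of~$\Rad$,
and induction gives $\Rad^k\subseteq F^k+\overline{\Rad^{k+1}}$ for each
$k\in\N$. The right-hand side is closed, so
$\overline{\Rad^k}/\overline{\Rad^{k+1}}$ is finite-dimensional for each~$k$.
This would make~$\Rad$, and hence~$\A$, finite-dimensional, and the claim
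follows. We can therefore choose an unbounded linear functional~$f$ on~$\Rad$
which vanishes on~$\Rad^2$.

Let $X$ be the finite-dimensional space of bilinear forms on $\A^\sim/\Rad$,
regarded as forms on~$\A^\sim$, with the actions
$(a\cdot\varphi)(u,v)=\varphi(ua,v)$ and $(\varphi\cdot a)(u,v)=\varphi(u,av)$.
Note that~$\Rad$ acts trivially on both sides of~$X$. The formula
\[ (\Phi r)(u,v)=f(urv)\qquad (r\in\Rad,\ u,v\in\A^\sim) \]
defines an $\A$-bimodule map $\Phi\colon\Rad\to X$, which is unbounded because
$(\Phi r)(1,1)=f(r)$. Let $S\colon\A\to X$ be any linear extension of~$\Phi$.
Then $(\delta^1S)(a,b)=0$ whenever $a\in\Rad$ or $b\in\Rad$. Thus $\delta^1S$
factors through $(\A/\Rad)\times(\A/\Rad)$, and so it is bounded.
\end{proof}

\subsection*{The gliding hump}
In this paragraph, $\A$ is a Banach algebra containing a non-algebraic element,
and $X$ is a Banach $\A$-bimodule which contains~$\A$ isometrically as a
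sub-bimodule.

The next lemma is our substitute for a chain of closed ideals. It does not
prevent~$b^n$ from belonging to the closure of $b^{n+1}\cdot X$, but it does
rule out approximation with bounded coefficients.

\begin{lemma}\label{elementb}
There is $b\in\A$ with $\|b\|\le1/2$ such that
\[ \gamma(n,R):=\inf\bigl\{\|b^n+b^{n+1}\cdot z\| : z\in X,\ \|z\|\le R\bigr\}
   >0\qquad (n\in\N,\ R>0). \]
\end{lemma}

\begin{proof}
It suffices to find $b\in\A$ such that, for each $n\in\N$ and $R>0$, there is
$u\in\A^\sim$ with
\begin{equation}\label{ueq}
\|ub^n\|>R\,\|ub^{n+1}\|.
\end{equation}
Indeed, this property of~$b$ is unaffected by scaling, and for $\|z\|\le R$ we
have
\[ \|u\|\,\|b^n+b^{n+1}\cdot z\|\ge\|ub^n\|-R\,\|ub^{n+1}\|. \]
Take a non-algebraic element $a\in\A$, and note that its spectrum~$\sigma(a)$
contains~$0$.

Suppose first that $\sigma(a)$ is finite. Then
$b=\prod_{\mu\in\sigma(a)}(a-\mu1)$ belongs to~$\A$ and is quasinilpotent, but
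not nilpotent. If $\|b^m\|\le R\|b^{m+1}\|$ for each $m\ge n$, then the spectral
radius of~$b$ would be at least~$1/R$. Hence~\eqref{ueq} holds with $u=b^{m-n}$
for some $m\ge n$.

Now suppose that $\sigma(a)$ is infinite. Then its boundary is infinite, and so
has an accumulation point~$\mu$. Set $b=a(a-\mu1)\in\A$. Given $n$ and~$R$,
choose a boundary point $\nu\notin\{0,\mu\}$ of~$\sigma(a)$ so close to~$\mu$
that $\beta=\nu(\nu-\mu)$ satisfies $0<|\beta|<1/R$. Since $a-\nu1$ lies in the
boundary of the group of invertible elements, there are unit vectors
$u_k\in\A^\sim$ such that $u_k(a-\nu1)\to0$ as $k\to\infty$. For each $m\in\N$,
the element $b^m-\beta^m1$ is the product of $a-\nu1$ and a polynomial in~$a$,
so $\|u_kb^m\|\to|\beta|^m$. As $|\beta|^n>R|\beta|^{n+1}$, we conclude
that~\eqref{ueq} holds with $u=u_k$ for large~$k$.
\end{proof}

Fix $b$ as in Lemma~\ref{elementb}, and use the scalars~$t_j$ chosen above to
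define
\[ x=\sum_{j=1}^\infty t_jb^j\in\A\qquad\text{and}\qquad
   y_n=\sum_{j=n+2}^\infty t_jb^{j-n-1}\in\A\qquad (n\in\N). \]
Then $\|y_n\|\le1$ and
\begin{equation}\label{xsplit}
x=\sum_{j=1}^{n+1}t_jb^j+b^{n+1}y_n\qquad (n\in\N).
\end{equation}
It is important that the right-hand side of the following estimate involves only
the two fixed elements~$x$ and~$b$.

\begin{lemma}\label{estimate}
Let $n\in\N,$ and let $D\colon\A\to X$ be a $d_n$-connection such that
$\delta^1D$ is bounded. Then
\[ \|b^n+b^{n+1}\cdot Dy_n\|\le5\bigl(\|Dx\|+\|Db\|+\|\delta^1D\|\bigr). \]
\end{lemma}

\begin{proof}
Set $M=\|Db\|+\|\delta^1D\|$. Since $\|b\|\le1/2$, the identity
\[ D(b^{j+1})=b\cdot D(b^j)+(Db)\cdot b^j-(\delta^1D)(b,b^j) \]
gives $\|D(b^{j+1})\|\le\frac12\|D(b^j)\|+M$, so $\|D(b^j)\|\le2M$ for each
$j\in\N$ by induction. By~\eqref{dn}, we have $D(t_nb^n)=t_nD(b^n)+b^n$, whereas
$D(t_jb^j)=t_jD(b^j)$ for $j\ne n$. Applying~$D$ to~\eqref{xsplit} and
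rearranging, we obtain
\[ b^n+b^{n+1}\cdot Dy_n = Dx-\sum_{j=1}^{n+1}t_jD(b^j)-D(b^{n+1})\cdot y_n
   +(\delta^1D)(b^{n+1},y_n). \]
The norm of the right-hand side is at most $\|Dx\|+2M+2M+M$.
\end{proof}

We can now carry out the comparison of two weights described in the
Introduction. Let $\ell_\infty(\N,X)$ be the Banach $\A$-bimodule of bounded
sequences in~$X$, with the coordinatewise actions.

\begin{proposition}\label{keyprop}
Suppose that every intertwining map from~$\A$ into~$X$ is bounded, and set
$Y=\ell_\infty(\N,X)$. Then $\iota^2_Y$ is not surjective.
\end{proposition}

\begin{proof}
Suppose, to the contrary, that $\iota^2_Y$ is surjective. We claim that, for
every sequence $w=(w_n)_{n\in\N}$ in $[1,\infty)$, there are $d_n$-connections
$D^w_n\colon\A\to X$ $(n\in\N)$ such that
\begin{equation}\label{weighted}
\sup_{n\in\N}w_n\|\delta^1D^w_n\|<\infty\qquad\text{and}\qquad
\sup_{n\in\N}w_n\|D^w_na\|<\infty\quad (a\in\A).
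\end{equation}
By~\eqref{eventuallyzero} and~\eqref{nabla}, the sequence
$(w_n\nabla_{d_n}a)_{n\in\N}$ has only finitely many non-zero terms for each
$a\in\A$, however fast~$w$ grows. It therefore defines an additive map
$\nabla^w\colon\A\to Y$, and Lemma~\ref{cocycle}, applied in each coordinate,
shows that $\delta^1\nabla^w$ is a $2$-cocycle. Since $\iota^2_Y$ is surjective,
there is a linear map $L=(L_n)_{n\in\N}\colon\A\to Y$ such that
$\delta^1(\nabla^w-L)$ is bounded. The maps $D^w_n=\nabla_{d_n}-w_n^{-1}L_n$ are
$d_n$-connections, and they satisfy~\eqref{weighted} because $w_nD^w_n$ is the
$n^{\text{th}}$ coordinate of $\nabla^w-L$. This proves the claim.

We apply the claim twice. First, let $(D_n)_{n\in\N}$ be connections obtained
from the constant sequence~$1$. Use them to define
\[ R_n=\|D_ny_n\|+n\qquad\text{and}\qquad
   w_n=\max\Bigl\{1,\frac{n}{\gamma(n,R_n)}\Bigr\}\qquad (n\in\N). \]
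Second, let $(D^w_n)_{n\in\N}$ be connections obtained from this sequence~$w$.

For each $n\in\N$, the map $S_n=D^w_n-D_n\colon\A\to X$ is linear, being the
difference of two $d_n$-connections, and $\delta^1S_n$ is bounded. Hence $S_n$
is bounded by the hypothesis. Moreover, $\sup_n\|S_na\|<\infty$ for each
$a\in\A$ by~\eqref{weighted}, so the Uniform Boundedness Principle shows that
$K=\sup_n\|S_n\|$ is finite. Consequently
\[ \|D^w_ny_n\|\le\|D_ny_n\|+K\le R_n\qquad (n\ge K). \]
By~\eqref{weighted} again, the number
\[ C=\sup_{n\in\N}w_n\bigl(\|D^w_nx\|+\|D^w_nb\|+\|\delta^1D^w_n\|\bigr) \]
is finite. For $n\ge K$, Lemmas~\ref{elementb} and~\ref{estimate} now give
\[ 0<\gamma(n,R_n)\le\|b^n+b^{n+1}\cdot D^w_ny_n\|\le\frac{5C}{w_n}
   \le\frac{5C}{n}\,\gamma(n,R_n), \]
which is impossible once $n>5C$.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{mainthm}}]
Multilinear maps on a finite-dimensional space are bounded, so~\eqref{main1}
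implies~\eqref{main2}, and~\eqref{main2} trivially implies~\eqref{main3}.

Suppose that~\eqref{main3} holds. Inner derivations are bounded, so the
surjectivity of the maps~$\iota^1_X$ means that every derivation from~$\A$ into
a dual Banach $\A$-bimodule is bounded. By Lemma~\ref{DVlemma}, the same is true
of intertwining maps. Both~$\A^{**}$ and
$\ell_\infty(\N,\A^{**})=\ell_1(\N,\A^*)^*$ are dual Banach $\A$-bimodules.
If~$\A$ contained a non-algebraic element, then Proposition~\ref{keyprop} with
$X=\A^{**}$ would therefore contradict~\eqref{main3}. Hence each element of~$\A$
is algebraic. Finite-dimensional Banach bimodules are dual, so
Lemma~\ref{algebraiccase} shows that~$\A$ is finite-dimensional.
\end{proof}

\begin{remark}\label{sharp}
Both degrees are needed in Theorem~\ref{mainthm}\eqref{main3}. For a
$C^*$-algebra, $\iota^1_X$ is always surjective by Ringrose's theorem. On the
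other hand, let $E$ be an infinite-dimensional Banach space, and consider the
triangular Banach algebra
\[ \A=\begin{pmatrix}\C&E\\ 0&\C\end{pmatrix}. \]
Every algebraic extension of~$\A$ by an ideal with square zero splits: lift the
two diagonal idempotents to orthogonal idempotents~$p$ and~$q$, take any linear
lifting~$\theta$ of~$E$, and replace it with $e\mapsto p\,\theta(e)\,q$. Hence
$H^2(\A,X)=\{0\}$, and so $\iota^2_X$ is surjective, for every~$X$.
\end{remark}

\begin{remark}
The algebra in Remark~\ref{sharp} consists of algebraic elements, and this is
forced: \emph{a Banach algebra~$\A$ which contains a non-algebraic element has
Hochschild dimension at least two as an abstract algebra.} Indeed, let $Y$ be
the bimodule of finitely supported sequences in~$\A$, and suppose that
$H^2(\A,Y)=\{0\}$. Arguing as at the start of the proof of
Proposition~\ref{keyprop}, we obtain $d_n$-connections $D_n\colon\A\to\A$ such
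that $\delta^1D_n=0$ and $(D_na)_{n\in\N}\in Y$ for each $a\in\A$. For
large~$n$, we have $D_nx=D_nb=0$. Then $b^n+b^{n+1}D_ny_n=0$ by
Lemma~\ref{estimate}, contrary to Lemma~\ref{elementb}.
\end{remark}

\section{Proof of Theorem~\ref{ssthm}}
\noindent
When~$\A$ does contain a suitable chain of closed left ideals, a single field
derivation suffices, and no assumption on intertwining maps is required. Chains
of this kind underlie the continuity theorems of Johnson and Sinclair~\cite{JS}
and of Jewell and Sinclair~\cite{jewell}.

\begin{proposition}\label{chainprop}
Let $(a_n)_{n\in\N}$ be a sequence in a Banach algebra~$\A$ such that the
products $p_n=a_n\cdots a_1$ satisfy
\begin{equation}\label{chain}
p_n\notin\overline{\A^\sim p_{n+1}}\qquad (n\in\N).
\end{equation}
Then $\delta^1D$ is unbounded for each non-zero field derivation~$d$ and each
$d$-connection $D\colon\A\to\A$.
\end{proposition}

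\begin{proof}
We may suppose that $\|a_n\|\le1$ for each $n\in\N$. Let $\eta_n>0$ be the
distance from~$p_n$ to~$\A^\sim p_{n+1}$, and suppose that $\delta^1D$ is
bounded.

The map $d$ is unbounded on each neighbourhood of~$0$. Indeed, take $s\in\C$
with $d(s)\ne0$. For $m\in\N$ and $q\in\Q(\mathrm{i})$, we have
$d(ms-q)=m\,d(s)$ by Proposition~\ref{fieldfacts}\eqref{field2}, and~$q$ can be
chosen arbitrarily close to~$ms$. We can therefore recursively choose $s_n\in\C$
such that $|s_n|\le2^{-n}$ and
\begin{equation}\label{choices}
|d(s_n)|\,\eta_n\ge n+\sum_{j=1}^{n-1}|d(s_j)|+2\sum_{j=1}^{n+1}\|Dp_j\|
\qquad (n\in\N).
\end{equation}
Set $v=\sum_{j=1}^\infty s_jp_j$ and
$z_n=\sum_{j=n+2}^\infty s_ja_j\cdots a_{n+2}$. Then $\|z_n\|\le1$ and
$v=\sum_{j=1}^{n+1}s_jp_j+z_np_{n+1}$, so that
\[ Dv=\sum_{j=1}^{n+1}\bigl(s_jDp_j+d(s_j)p_j\bigr)+z_nDp_{n+1}+(Dz_n)p_{n+1}
   -(\delta^1D)(z_n,p_{n+1}). \]
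The terms $d(s_{n+1})p_{n+1}$ and $(Dz_n)p_{n+1}$ belong to~$\A^\sim p_{n+1}$,
so their sum with $d(s_n)p_n$ has norm at least $|d(s_n)|\,\eta_n$. Estimating
the remaining terms by the triangle inequality and using~\eqref{choices}, we
obtain $\|Dv\|\ge n-\|\delta^1D\|$ for each $n\in\N$, which is absurd.
\end{proof}

The following lemma is essentially contained in~\cite{JS}. We give a proof in
the form that we use.

\begin{lemma}\label{sschain}
Every infinite-dimensional, semisimple Banach algebra~$\A$ contains a sequence
$(a_n)_{n\in\N}$ which satisfies~\eqref{chain}.
\end{lemma}

\begin{proof}
Suppose first that $\A$ has an infinite-dimensional simple left module~$E$,
which we equip with its natural Banach module norm. Let $p\in\A^\sim$ have
infinite rank on~$E$, and choose $e_0,e_1,\ldots\in E$ such that
$pe_0,pe_1,\ldots$ are linearly independent. Consider the Banach space
$\mathscr{L}=\{a\in\A : ape_0=0\}$ and its open subsets
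\[ U_k=\{a\in\mathscr{L} : ape_1,\ldots,ape_k\ \text{are linearly
   independent}\}\qquad (k\in\N). \]
Each $U_k$ is non-empty by Jacobson's Density Theorem. It is also dense because,
for $a\in U_k$ and $a'\in\mathscr{L}$, we have $a'+sa\in U_k$ for all but
finitely many $s\in\C$. By Baire's theorem, there is $a\in\A$ such that $ap$ has
infinite rank and $ape_0=0$. Since $pe_0\ne0$, it follows that
$p\notin\overline{\A^\sim ap}$. Starting from $p=1$ and repeating this step, we
obtain the required sequence.

Now suppose that all simple left $\A$-modules are finite-dimensional. As~$\A$ is
semisimple and infinite-dimensional, it has a sequence
$(\mathscr{P}_n)_{n\in\N}$ of distinct primitive ideals. Each quotient
$\A/\mathscr{P}_j$ is a full matrix algebra, so these ideals are maximal,
and~$\mathscr{P}_n$ maps onto $\A/\mathscr{P}_j$ whenever $j\ne n$. The elements
of~$\mathscr{P}_n$ which are invertible modulo~$\mathscr{P}_j$ thus form a
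dense, open subset of~$\mathscr{P}_n$. By Baire's theorem, we can choose
$a_n\in\mathscr{P}_n$ which is invertible modulo~$\mathscr{P}_j$ for each $j>n$.
Then the closed ideal~$\mathscr{P}_{n+1}$ contains~$p_{n+1}$, but not~$p_n$,
and~\eqref{chain} follows.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{ssthm}}]
By Proposition~\ref{fieldfacts}\eqref{field1}, the field derivations form a
vector space isomorphic to~$\C^T$, which has dimension~$2^{\mathfrak{c}}$
because~$T$ has cardinality~$\mathfrak{c}$. By~\eqref{nabla} and
Lemma~\ref{cocycle}, $d\mapsto[\delta^1\nabla_d]$ is a linear map from this
space into $H^2(\A,\A)$.

Suppose that $[\delta^1\nabla_d]$ belongs to the range of~$\iota^2_\A$. Then
$\delta^1(\nabla_d-L)$ is bounded for some linear map $L\colon\A\to\A$. Since
$\nabla_d-L$ is a $d$-connection, Proposition~\ref{chainprop} and
Lemma~\ref{sschain} imply that $d=0$. Hence the induced map into the cokernel
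of~$\iota^2_\A$ is injective.
\end{proof}

\begin{remark}
These cohomology classes come from formal deformations. Extend~$d$
and~$\nabla_d$ coefficientwise to power series in a variable~$h$. The additive
bijection $U=\exp(h\nabla_d)$ of~$\A[[h]]$ satisfies $U(sa)=\exp(hd)(s)\,Ua$ for
$s\in\C[[h]]$ and $a\in\A[[h]]$. Therefore
\[ a\ast b=U^{-1}\bigl((Ua)(Ub)\bigr)=ab+h\,(\delta^1\nabla_d)(a,b)+O(h^2) \]
is an associative, $\C[[h]]$-bilinear product. For~$\A$ as in
Theorem~\ref{ssthm} and $d\ne0$, its first-order term is not a coboundary. Thus
no infinite-dimensional, semisimple Banach algebra is rigid as a complex algebra
in the sense of Gerstenhaber~\cite{gerstenhaber}.
\end{remark}

\begin{remark}
Let $\A$ be an infinite-dimensional $C^*$-algebra, and let $d\ne0$. The singular
extension determined by $\delta^1\nabla_d$ is the vector space $\A\oplus\A$ with
the product
\[ (a,y)(b,z)=\bigl(ab,\ az+yb+(\delta^1\nabla_d)(a,b)\bigr). \]
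This algebra admits no algebra norm at all, complete or not. To see this, note
that $\rho\colon a\mapsto(a,-\nabla_da)$ is a ring homomorphism with
$\rho(sa)=s\rho(a)-d(s)(0,a)$. Take mutually orthogonal, positive elements
$e_n\in\A$ of norm one. If $|s_n|\le2^{-n}$ and $v=\sum_{n=1}^\infty s_ne_n$,
then $\rho(v)\rho(e_n)=\rho(s_ne_n^2)$, so an algebra norm~$N$ would satisfy
\[ |d(s_n)|\,N\bigl((0,e_n^2)\bigr)\le N(\rho(v))\,N(\rho(e_n))+N(\rho(e_n^2))
   \qquad (n\in\N). \]
However, $d$ is unbounded near~$0$, so we can choose~$s_n$ such that the
left-hand side exceeds $nN(\rho(e_n))+N(\rho(e_n^2))$ for each $n\in\N$.
\end{remark}

\end{document}
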